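\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Solving $xz=y^2$ by doubling the density on rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a subset of a finite group $G$ in which $xz=y^2$ has only trivial solutions. We give a short elementary proof of Sanders's doubly logarithmic bound, in the form $|A|=O(|G|/(\log\log|G|)^{1/3})$, and of the counting theorem behind it.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a subset of a group $G$. By a solution to $xz=y^2$ in $A$ we mean a triple $(x,y,z)\in A^3$ satisfying this equation, and the solutions with $x=y$ (and hence $x=y=z$) are called trivial. Bergelson, McCutcheon and Zhang \cite[Corollary 6.5]{BMZ} showed that if $G$ is finite and all the solutions in $A$ are trivial then $|A|=o(|G|)$. The cyclic case is essentially Roth's theorem \cite{Roth}. Kr\'al, Serra and Vena \cite{KSV} gave a proof by the triangle removal lemma, which leads to tower-type dependencies, and Sanders \cite[Theorem 1.2]{San} obtained a saving of $(\log\log|G|)^{\Omega(1)}$. Our aim is a simpler proof of Sanders's result. It comes with an explicit exponent.

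\begin{theorem}\label{thm.size}
Let $G$ be a finite group of order at least $3$, and let $A\subset G$ be such that every solution to $xz=y^2$ in $A$ is trivial. Then
\[
|A|=O\left(\frac{|G|}{(\log\log|G|)^{1/3}}\right).
\]
\end{theorem}

A much better bound is now known by deeper methods. An argument of Fox, recorded in \cite[\S1.1]{JLLOS}, uses the large Abelian subgroup $H\leq G$ found by Pyber \cite{Pyb} to reduce the problem to the corners theorem in $H\times H$. Shkredov's bound for corners \cite{Shk} then gives a doubly logarithmic saving, and that of Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS} gives $|A|\leq|G|\exp(-\Omega((\log|G|)^{1/1200}))$. In the integers there are also Fourier-free density increment proofs of Roth's theorem, due to Croot and Sisask \cite{CS} and to Lewko \cite{Lew}. For the translation invariant equation $z=yx^{-1}y$, where one can pass directly to subgroups, see the recent paper of Sabatini \cite{Sab}.

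Like Sanders, we obtain Theorem \ref{thm.size} from a counting result. Say that $A$ has \textbf{distinct squares} if $a\mapsto a^2$ is injective on $A$. The following is \cite[Theorem 1.5]{San}, again with the exponent made explicit. (Fox's reduction sees at most $|G||H|$ solutions, so it does not give such a count as it stands.)

\begin{theorem}\label{thm.count}
Let $G$ be a finite group, and let $A\subset G$ be a set with distinct squares and $|A|=\alpha|G|>0$. Then $xz=y^2$ has at least $\exp(-\exp(O(\alpha^{-3})))|G|^2$ solutions in $A$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.size}]
We may assume that $|A|=\alpha|G|>0$. The set $A$ has distinct squares, because $a^2=b^2$ makes $(a,b,a)$ a solution. It contains only $|A|\leq|G|$ solutions, so Theorem \ref{thm.count} forces $|G|\leq\exp(\exp(O(\alpha^{-3})))$, which is the bound claimed.
\end{proof}

To prove Theorem \ref{thm.count} we keep track of the proportion of pairs $(p,q)$ in a large rectangle $P\times Q$ for which $pq\in A$. If this proportion is $\beta$, then random sampling provides large sets $Y\subset A$ and $W\subset G$ such that $WY$ and $YW^{-1}$ both have size at most about $|Y|/\beta$. Given such sets, a greedy argument finds either many solutions or a new rectangle on which the proportion is about $2\beta$. The only outside result we need is Hoeffding's inequality.

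Several of the ingredients are borrowed. The sampling is that of Croot and Sisask \cite{CS}, and we choose a radius by pigeonholing as Bourgain does in \cite{Bou}. Working on two-sided translates and intersecting two conjugates are ideas from \cite{San}. Our use of rectangles is in the spirit of Kelley, Lovett and Meka \cite{KLM}, and in Abelian groups Filmus, Hatami, Hosseini and Kelman \cite{FHHK} likewise pass through an increment on a rectangle to reach a structured set. The greedy argument is a variant of one of Alon and Frankl \cite{AF}.

The simplification comes from Proposition \ref{prop.double}, which requires no approximate group structure of $W$ and produces none. This lets us do without the multiplicative systems, the Bogolyubov-type lemma, the relative Croot--Sisask lemmas and the energy increments of \cite{San}. Moreover, its proof needs only the \emph{sum} of a left and a right density to be large, which follows from linearity of expectation. We therefore do not have to equalise the two densities or to locate the squares separately, as is done in \cite[\S4]{San}.

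\section{Notation}

From now on $G$ is a finite group and $A\subset G$. All implied constants are absolute. For a non-empty finite set $Z$ we put $\mu_Z(X):=|X\cap Z|/|Z|$, and $\E_{z\in Z}$ denotes the average over $Z$. For $X,Y\subset G$ we put $XY:=\{xy:x\in X,y\in Y\}$ and $X^{-1}:=\{x^{-1}:x\in X\}$.

A set $X\subset G$ is \textbf{$L$-large} if $\mu_G(X)\geq e^{-L}$. An \textbf{$L$-large rectangle} is a set $P\times Q$ where $P$ and $Q$ are $L$-large, and the \textbf{density of $A$ on $P\times Q$} is
\[
\E_{p\in P,q\in Q}1_A(pq).
\]

Hoeffding's inequality \cite[Theorem 1]{Hoe} says that the mean of $k$ independent $[0,1]$-valued random variables differs from its expectation by more than $\eta>0$ with probability at most $2\exp(-2k\eta^2)$.

\section{Almost-periods}\label{sec.ap}

Given non-empty sets $P,Q\subset G$, define
\[
F(s):=\E_{p\in P,q\in Q}1_A(psq)\quad\text{for }s\in G,
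\]
so that $F(1_G)$ is the density of $A$ on $P\times Q$. For $r>0$ the set of $r$-almost-periods of $F$ is
\[
B_r:=\{t\in G:|F(st)-F(s)|\leq r\text{ for all }s\in G\}.
\]
These sets increase with $r$. Replacing $s$ by $st^{-1}$ shows that $B_r^{-1}=B_r$, and the triangle inequality shows that $B_rB_{r'}\subset B_{r+r'}$. That they are large is a form of the Croot--Sisask lemma \cite{CS} (compare \cite[\S3]{SS}), and we include the proof.

\begin{lemma}\label{lem.cs}
Suppose that $L\geq3$, that $P$ and $Q$ are $L$-large, and that $e^{-L}\leq r\leq1$. Then $B_r$ is $25L^2r^{-2}$-large.
\end{lemma}

\begin{proof}
Let $k:=\lceil24Lr^{-2}\rceil$. For $u=(u_1,\dots,u_k)\in G^k$ put
\[
F_u(s):=\E_{p\in P}\frac1k\sum_{i=1}^k1_A(psu_i),
\]
and call $u$ good if $|F_u(s)-F(s)|\leq r/2$ for all $s\in G$.

Choose $u$ uniformly from $Q^k$, and let $E$ be the set of $x\in G$ such that
\[
\Big|\frac1k\sum_{i=1}^k1_A(xu_i)-\E_{q\in Q}1_A(xq)\Big|>\frac r4.
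\]
By Hoeffding's inequality the expected size of $E$ is at most $2e^{-3L}|G|\leq r|P|/8$, so $|E|\leq r|P|/4$ with probability at least $1/2$. When this happens $u$ is good, since for every $s$ we have
\[
|F_u(s)-F(s)|\leq\frac r4+\frac{|Ps\cap E|}{|P|}\leq\frac r2.
\]
Hence the good tuples make up a proportion at least $\frac12e^{-kL}$ of $G^k$.

Now $G$ acts freely on $G^k$ by $tu:=(tu_1,\dots,tu_k)$. Averaging over the orbits gives a good $u$ such that $tu$ is good for at least $\frac12e^{-kL}|G|$ elements $t$. Each such $t$ lies in $B_r$, because $F_u(st)=F_{tu}(s)$ is within $r/2$ of both $F(st)$ and $F(s)$. Finally, $kL+\log2\leq25L^2r^{-2}$.
\end{proof}

\section{The iteration lemmas}

One step of the iteration consists of two propositions. The first turns a rectangle into a subset of $A$ which expands little on either side. As a model, suppose that $A$ has relative density $\beta$ in $aHb$ for some subgroup $H$, and take $Y=A\cap aHb$ and $W=aHa^{-1}\cap b^{-1}Hb$. Then $WY$ and $YW^{-1}$ both lie in $aHb$, so they have size at most $|Y|/\beta$. In general a set of almost-periods takes the place of $H$.

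\begin{proposition}\label{prop.expand}
Suppose that $\epsilon\in(0,1]$, $L\geq26\epsilon^{-4}$ and $\beta\geq4\epsilon$, and that $A$ has density at least $\beta$ on an $L$-large rectangle. Then there are $O(L^6\epsilon^{-8})$-large sets $Y\subset A$ and $W\subset G$ such that
\[
|Y|\geq(\beta-3\epsilon)\max\{|WY|,|YW^{-1}|\}.
\]
\end{proposition}

\begin{proof}
Let $P\times Q$ be the rectangle, and define $F$ and $B_r$ as in \S\ref{sec.ap}. Put $n:=\lceil25L^2\epsilon^{-3}\rceil$ and $\rho:=\epsilon/n$. Since $\rho^{-1}\leq26L^2\epsilon^{-4}\leq L^3\leq e^L$, Lemma \ref{lem.cs} applies at the radii $\rho$ and $\epsilon$. It shows that $B_\rho$ is $O(L^6\epsilon^{-8})$-large, and that
\[
\prod_{j=0}^{n-1}\frac{|B_{\epsilon+(j+1)\rho}|}{|B_{\epsilon+j\rho}|}\leq\frac{|G|}{|B_\epsilon|}\leq e^{\epsilon n}.
\]
Thus there is some $r\in[\epsilon,2\epsilon]$ with $|B_r|\geq e^{-\epsilon}|B_{r+\rho}|\geq(1-\epsilon)|B_{r+\rho}|$.

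For every $s\in B_r$ we have $F(s)\geq F(1_G)-r\geq\beta-2\epsilon$. Averaging over $s\in B_r$, we find $a\in P$ and $b\in Q$ for which $Y:=A\cap aB_rb$ satisfies
\[
|Y|\geq(\beta-2\epsilon)|B_r|\geq(\beta-3\epsilon)|B_{r+\rho}|.
\]
Let $S:=aB_\rho a^{-1}$ and $T:=b^{-1}B_\rho b$. The average of $\mu_G(S\cap cT)$ over $c\in G$ is $\mu_G(B_\rho)^2$, so we can choose $c$ such that $W:=S\cap cT$ has $\mu_G(W)\geq\mu_G(B_\rho)^2$. We also have $\mu_G(Y)\geq\epsilon\mu_G(B_\rho)$, so both sets are as large as claimed. Since $T^{-1}=T$,
\[
WY\subset SY\subset aB_{r+\rho}b\quad\text{and}\quad YW^{-1}\subset YTc^{-1}\subset aB_{r+\rho}bc^{-1},
\]
and therefore both products have size at most $|B_{r+\rho}|$.
\end{proof}

The second proposition takes us back to a rectangle, gaining a factor of almost two.

\begin{proposition}\label{prop.double}
Suppose that $A$ has distinct squares; that $\epsilon\in(0,1]$, $K\geq\epsilon^{-1}$ and $\gamma\geq3\epsilon$; and that $Y\subset A$ and $W\subset G$ are $K$-large sets with
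\[
|Y|\geq\gamma\max\{|WY|,|YW^{-1}|\}.
\]
Then
\begin{enumerate}
\item either $xz=y^2$ has at least $\exp(-O(K))|G|^2$ solutions in $A$;
\item or $A$ has density at least $2\gamma-6\epsilon$ on an $O(K\epsilon^{-1})$-large rectangle.
\end{enumerate}
\end{proposition}

The gain comes from the next lemma, in which $G$ serves only as an index set. If two families of sets have many almost disjoint pairs, then the ground set can be split in two so that many members of one family lie mostly in the first part and many members of the other lie mostly in the second. Taking the union of a few sets and passing to their common neighbours is the method Alon and Frankl \cite{AF} used to count disjoint pairs; see \cite{HMST} for recent developments.

\begin{lemma}\label{lem.split}
Suppose that $(N_p)_{p\in G}$ and $(M_q)_{q\in G}$ are subsets of a non-empty finite set $W$; that $\epsilon,\theta\in(0,1]$ and $\tau\geq0$; and that at least $4\theta|G|^2$ pairs $(p,q)$ satisfy
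\begin{equation}\label{eqn.edge}
\mu_W(N_p)+\mu_W(M_q)\geq\tau+4\epsilon\quad\text{and}\quad\mu_W(N_p\cap M_q)\leq\epsilon^2.
\end{equation}
Then there are sets $X\subset G$ and $Z\subset W$ with $\mu_G(X)\geq\theta^{2+1/\epsilon}$ and $\mu_W(Z)\geq\epsilon$ such that either $\mu_Z(N_p)\geq\tau$ for all $p\in X$, or $\mu_Z(M_q)\geq\tau$ for all $q\in X$.
\end{lemma}

\begin{proof}
Regard the pairs satisfying (\ref{eqn.edge}) as the edges of a bipartite graph. Let $P_0$ be the set of $p$ with at least $2\theta|G|$ neighbours, so that $|P_0|\geq2\theta|G|$, and let $U_0:=\emptyset$.

Given a non-empty set $P_j\subset P_0$ and a set $U_j\subset W$, let $Q_j$ be the set of $q$ with at least $\theta|P_j|$ neighbours in $P_j$. Counting the edges at $P_j$ gives
\[
2\theta|G||P_j|\leq|Q_j||P_j|+\theta|P_j||G|,
\]
so $|Q_j|\geq\theta|G|$. If some $q\in Q_j$ has $\mu_W(M_q\setminus U_j)\geq\epsilon$, then choose one, put $U_{j+1}:=U_j\cup M_q$, and let $P_{j+1}$ be the set of its neighbours in $P_j$. Otherwise stop.

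Since $\mu_W(U_j)\geq j\epsilon$, we stop at some $j\leq1/\epsilon$, and then $|P_j|\geq\theta^{j+1}|G|$. Put $U:=U_j$ and $V:=W\setminus U$. Every $p\in P_j$ is adjacent to all the chosen elements $q$, so $\mu_W(N_p\cap U)\leq j\epsilon^2\leq\epsilon$. Every $q\in Q_j$ has $\mu_W(M_q\cap V)<\epsilon$, because we stopped. Hence, whenever $p\in P_j$ and $q\in Q_j$ are adjacent,
\begin{equation}\label{eqn.split}
\mu_W(N_p\cap V)+\mu_W(M_q\cap U)\geq\tau+2\epsilon=(\tau\mu_W(V)+\epsilon)+(\tau\mu_W(U)+\epsilon).
\end{equation}
If $\mu_W(M_q\cap U)\geq\tau\mu_W(U)+\epsilon$ for every $q\in Q_j$, take $X:=Q_j$ and $Z:=U$. If this fails for some $q\in Q_j$, then by (\ref{eqn.split}) each of its neighbours $p\in P_j$ has $\mu_W(N_p\cap V)\geq\tau\mu_W(V)+\epsilon$. There are at least $\theta|P_j|$ of these, and we take $X$ to be the set of them and $Z:=V$.
\end{proof}

To apply the lemma we view solutions as triangles $(p,w,q)$, as in the proof by triangle removal \cite{KSV}.

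\begin{proof}[Proof of Proposition \ref{prop.double}]
For $p,q\in G$ let
\[
N_p:=\{w\in W:pw\in A\}\quad\text{and}\quad M_q:=\{w\in W:w^{-1}q\in A\}.
\]
To each $(y,v)\in Y\times W$ associate the pair
\[
(p,q):=(yv^{-1},vy).
\]
This map is injective: as $A$ has distinct squares, $pq=y^2$ determines $y$, and then $v=qy^{-1}$.

If $yv^{-1}=y'w^{-1}$ with $(y',w)\in Y\times W$, then $w\in N_{yv^{-1}}$. By the Cauchy--Schwarz inequality it follows that
\begin{align*}
\sum_{(y,v)\in Y\times W}|N_{yv^{-1}}|&\geq|\{(y,v,y',w)\in(Y\times W)^2:yv^{-1}=y'w^{-1}\}|\\
&\geq\frac{|Y|^2|W|^2}{|YW^{-1}|}\geq\gamma|Y||W|^2.
\end{align*}
Counting quadruples with $vy=wy'$, and using $WY$ in place of $YW^{-1}$, gives the same lower bound for the sum of $|M_{vy}|$. Thus $\mu_W(N_p)+\mu_W(M_q)$ has average at least $2\gamma$ over $(y,v)\in Y\times W$. It never exceeds $2$, so at least $\epsilon|Y||W|$ pairs $(y,v)$ have
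\begin{equation}\label{eqn.heavy}
\mu_W(N_p)+\mu_W(M_q)\geq2\gamma-2\epsilon.
\end{equation}

Suppose first that at least half of these pairs have $\mu_W(N_p\cap M_q)>\epsilon^2$. Then there are at least $\frac12\epsilon^3|Y||W|^2$ triples $(y,v,w)$ with $w\in N_p\cap M_q$. Each gives a solution $(pw,y,w^{-1}q)$ in $A$, and this solution together with $v$ determines the triple. The number of solutions is therefore at least $\frac12\epsilon^3|Y||W|\geq\exp(-O(K))|G|^2$, which is the first conclusion.

Otherwise at least half of the pairs satisfying (\ref{eqn.heavy}) have $\mu_W(N_p\cap M_q)\leq\epsilon^2$. By injectivity we may then apply Lemma \ref{lem.split} with
\[
\tau:=2\gamma-6\epsilon\quad\text{and}\quad\theta:=\tfrac18\epsilon\mu_G(Y)\mu_G(W)\geq\exp(-O(K)).
\]
The resulting sets $X$ and $Z$ are $O(K\epsilon^{-1})$-large. By the definitions of $N_p$ and $M_q$, the density of $A$ is at least $\tau$ on $X\times Z$ or on $Z^{-1}\times X$, which is the second conclusion.
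\end{proof}

\section{Proof of the main result}

All that remains is to apply the two propositions to a rectangle which cannot be improved.

\begin{proof}[Proof of Theorem \ref{thm.count}]
Let $C\geq26$ be a sufficiently large absolute constant, and for integers $i\geq0$ put
\[
\epsilon:=\alpha/24,\qquad\beta_i:=(2^i+1)\alpha/2,\qquad L_i:=(C\epsilon^{-9})^{7^i}.
\]
Let $i$ be the largest integer such that $A$ has density at least $\beta_i$ on some $L_i$-large rectangle. It exists because $A$ has density $\beta_0=\alpha$ on $G\times G$ and no density exceeds $1$. In particular $2^i\leq2/\alpha$.

Proposition \ref{prop.expand}, applied to this rectangle, gives sets $Y$ and $W$ satisfying the hypotheses of Proposition \ref{prop.double} with $\gamma=\beta_i-3\epsilon$ and $K=O(L_i^6\epsilon^{-8})$. Since $L_i\geq C\epsilon^{-9}$ and $C$ is large, the quantities $O(K)$ and $O(K\epsilon^{-1})$ in that proposition are both at most $L_i^7=L_{i+1}$. Moreover
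\[
2\gamma-6\epsilon=2\beta_i-\alpha/2=\beta_{i+1},
\]
so its second conclusion would contradict the maximality of $i$. The first conclusion therefore holds, and $A$ contains at least $\exp(-L_{i+1})|G|^2$ solutions. Finally, since $\log_27<3$,
\[
\log L_{i+1}=7^{i+1}\log(C\epsilon^{-9})\leq7(2/\alpha)^{\log_27}\log(C\epsilon^{-9})=O(\alpha^{-3}).\qedhere
\]
\end{proof}

\end{document}
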